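# Unconditional convergence of the log-density finite element method for charge carrier transport and electrokinetic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The log-density finite element discretization of the Poisson–Nernst–Planck (PNP) equations, due to Liu, Metti, and Xu, is shown to be solvable and energetically stable on every simplicial mesh. On shape-regular meshes, its solutions converge along subsequences to weak solutions for initial data of finite energy. When the exact solution is smooth, every discrete solution converges at the optimal rate, with no restriction on the time step or the mesh size. The error bounds are uniform in time for solutions that relax to equilibrium. Solvability, stability, and energy-norm error estimates are extended to the coupling with the Navier–Stokes equations, with additional conditions in three dimensions.

## 1. Introduction and Background

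Ions in an electrolyte, like the carriers in a semiconductor, diffuse and drift in an electric field that they themselves generate. The PNP equations describe this process, and their coupling to an incompressible fluid describes electrokinetic flow. A reliable discretization should keep the densities positive, conserve their masses, dissipate the free energy, and converge.

Liu, Metti, and Xu [1] obtained the first three properties by approximating the logarithms of the densities with continuous linear elements. For a nonzero applied voltage, their energy estimate uses a discrete maximum principle. It therefore requires either an angle condition of Delaunay type, or a constant permittivity and a fine quasi-uniform mesh. The estimate assumes that a discrete solution exists, and convergence is left open. Fu and Xu [2] extended the energy law to arbitrary order in space and time for Neumann conditions. We are not aware of a convergence proof for this method.

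Convergence is known for other discretizations. Prohl and Schmuck [3] proved convergence to weak solutions for two species on acute meshes. Optimal error estimates for positive, energy-stable schemes were obtained by Liu, Wang, Wise, Yue, and Zhou [4] for finite differences, and by Cao, Qin, and Xu [5] for high-order elements. Both works tie the time step to a small mesh size in order to bound the discrete densities pointwise. Related electrokinetic schemes are analyzed in [6, 7]. Estimates without a step restriction are available for linearized schemes that do not enforce positivity [8]. Exponentials of piecewise polynomials have also been analyzed for scalar equations and for cross-diffusion systems [9, 10, 11].

In this work, the method of [1] is analyzed for any number of species, any polynomial degree $k$, variable time steps, discontinuous coefficients, and mixed boundary conditions. No pointwise bound on the discrete densities is used. The main step is a relative energy estimate that compares an arbitrary discrete solution with a regular approximate one. It rests on a truncated test function and a nonlinear superapproximation property, which together control regions near vacuum and regions of high density.

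Several ideas come from earlier work. Regularization in the entropy variables follows Jüngel [12]. Relative energies give unconditional error estimates for compressible flow in [13], and truncated relative entropies give weak–strong uniqueness in [14].

In §2, we define the discretization and prove solvability and the energy law. In §3, we prove convergence and the error estimates. The electrokinetic system is treated in §4, and §5 records what remains open.

## 2. The Poisson–Nernst–Planck equations and their discretization

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded, connected Lipschitz polytope. The densities $\rho_1,\dots,\rho_N$, with valences $q_i$, and the potential $\phi$ satisfy
$$
\partial_t\rho_i=\nabla\cdot(D_i\rho_i\nabla\mu_i),\qquad \mu_i=\log\rho_i+q_i\phi,\qquad -\nabla\cdot(\epsilon\nabla\phi)=\zeta:=\sum_i q_i\rho_i. \tag{2.1}
$$
The coefficients $\epsilon$ and $D_i$ are measurable and lie between positive constants. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$.

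### 2.1. Boundary conditions

The ions satisfy no-flux conditions. The boundary is divided into unions of facets $\Gamma_D,\Gamma_N,\Gamma_R$, on which
$$
\phi=g,\qquad \epsilon\partial_n\phi=S_N,\qquad \epsilon\partial_n\phi+\kappa\phi=S_R,
$$
respectively. The data do not depend on time. We assume that $g\in W^{1,\infty}(\Omega)$, with $g=0$ if $\Gamma_D=\emptyset$, that $S_N,S_R\in L^2$, and that $\kappa$ lies between positive constants. Define
$$
a(\phi,v)=(\epsilon\nabla\phi,\nabla v)+\int_{\Gamma_R}\kappa\phi v,\qquad \ell(v)=\int_{\Gamma_N}S_Nv+\int_{\Gamma_R}S_Rv,
$$
and $V=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$.

In the pure Neumann case, $V$ consists instead of the functions with mean zero, and the total charge is assumed to vanish. Interpolants that must lie in $V$ are then understood to have their means subtracted. In all cases $\|v\|_a=a(v,v)^{1/2}$ is equivalent to the $H^1$ norm on $V$, and the Lipschitz functions in $V$ are dense.

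### 2.2. The discrete formulation

Let $\mathcal T_h$ be a conforming simplicial mesh that resolves the boundary partition. Let $W_h$ be the space of continuous piecewise polynomials of degree $k\ge1$, with nodal interpolant $I_h$. Set $V_h=W_h\cap V$ and $g_h=I_hg$. For times $0=t_0<t_1<\cdots$, write
$$
\Delta t_j=t_j-t_{j-1},\qquad \tau=\sup_j\Delta t_j,\qquad d_tf^j=(f^j-f^{j-1})/\Delta t_j .
$$

The initial densities $\rho_i^0\ge0$ have masses $M_i>0$ and finite entropy. For $j\ge1$, the scheme seeks $\eta_i^j\in W_h$ and $\phi^j\in g_h+V_h$ such that, with $\rho_i^j=e^{\eta_i^j}$ and $\mu_i^j=\eta_i^j+q_i\phi^j$,
$$
a(\phi^j,v)=(\zeta^j,v)+\ell(v)\qquad\text{for all } v\in V_h, \tag{2.2}
$$
$$
(d_t\rho_i^j,w)+(D_i\rho_i^j\nabla\mu_i^j,\nabla w)=0\qquad\text{for all } w\in W_h. \tag{2.3}
$$
The potential $\phi^0$ is defined by (2.2) with $j=0$. For $k=1$, this is the scheme of [1], apart from a lumping of the Robin terms that is covered by Remark 3.5.

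### 2.3. Solvability and a discrete energy law

Define the energy used in [1], the free energy, and the rate of dissipation by
$$
\mathcal E=\sum_i\int_\Omega\rho_i(\log\rho_i-1)+\tfrac12\|\phi\|_a^2,
$$
$$
\mathcal F=\sum_i\int_\Omega\rho_i(\log\rho_i-1)+\tfrac12\|\phi-g_h\|_a^2+(\zeta,g_h),\qquad
\mathcal D=\sum_i\int_\Omega D_i\rho_i|\nabla\mu_i|^2 .
$$
The relative entropy is $H(\rho|r)=\int_\Omega\big(\rho\log(\rho/r)-\rho+r\big)\ge0$.

The first lemma prevents the formation of a vacuum on a fixed mesh.

**Lemma 2.1.** *Fix the mesh. If $\eta_n\in W_h$, $e^{\eta_n/2}$ is bounded in $H^1(\Omega)$, and $\liminf\int_\Omega e^{\eta_n}>0$, then $(\eta_n)$ has a convergent subsequence.*

*Proof.* Along a subsequence, $e^{\eta_n/2}\to s$ in $L^2$ and almost everywhere, with $0\ne s\in H^1(\Omega)$. After a further extraction, each element $K$ is of one of two kinds.

On the first kind, $\eta_n|_K$ converges, and $s\ge c>0$. On the second kind, $\|\eta_n\|_{L^\infty(K)}\to\infty$ and $\eta_n/\|\eta_n\|_{L^\infty(K)}$ tends to a nonzero polynomial. Then $|\eta_n|\to\infty$ almost everywhere in $K$, which forces $s=0$ there.

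Thus $\min(s/c,1)\in H^1(\Omega)$ takes only the values $0$ and $1$. It is constant because $\Omega$ is connected, and it is not zero. All elements are therefore of the first kind. ∎

**Theorem 2.2.** *For every mesh and all time steps, (2.2)–(2.3) has a solution. Every solution conserves the masses $M_i$ and satisfies*
$$
\mathcal F^j+\Delta t_j\mathcal D^j+\sum_iH(\rho_i^{j-1}|\rho_i^j)+\tfrac12\|\phi^j-\phi^{j-1}\|_a^2=\mathcal F^{j-1}. \tag{2.4}
$$
*Let $M=\sum_i|q_i|M_i$ and $\alpha_h=\sup_{v\in V_h}a(g_h,v)/\|v\|_a$. Then, for every $n$,*
$$
\mathcal E^n+\sum_{j\le n}\Delta t_j\mathcal D^j\le\mathcal E^0+C_1, \tag{2.5}
$$
*where*
$$
C_1=2M\|g_h\|_{L^\infty}+2\alpha_h\big(2\mathcal F^0+2N|\Omega|+2M\|g_h\|_{L^\infty}\big)^{1/2}.
$$

*Proof.* Let $(\eta,\phi)$ be any discrete state that satisfies (2.2). Subtract (2.2) at level $j-1$ and test with $\phi-g_h$ to get
$$
(\zeta-\zeta^{j-1},\phi)=a(\phi-\phi^{j-1},\phi-g_h)+(\zeta-\zeta^{j-1},g_h).
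$$
Together with the definition of $H$, this gives
$$
\sum_i(\rho_i-\rho_i^{j-1},\mu_i)=\mathcal F-\mathcal F^{j-1}+\sum_iH(\rho_i^{j-1}|\rho_i)+\tfrac12\|\phi-\phi^{j-1}\|_a^2. \tag{2.6}
$$
The choices $w=1$ and $w=\mu_i^j$ in (2.3) now give mass conservation and (2.4).

Summing (2.4) shows that (2.5) holds with $C_1$ replaced by
$$
a(\phi^n-\phi^0,g_h)-(\zeta^n-\zeta^0,g_h).
$$
The second term is bounded by $2M\|g_h\|_{L^\infty}$. For the first, note that $\phi^n-\phi^0\in V_h$. Moreover, $\rho(\log\rho-1)\ge-1$ gives $\frac12\|\phi^j-g_h\|_a^2\le\mathcal F^0+N|\Omega|+M\|g_h\|_{L^\infty}$ for all $j$. This proves (2.5).

For existence, take $\mu\in W_h^N$ as the unknown. Let $\phi[\mu]$ minimize the strictly convex, coercive functional
$$
\tfrac12a(\phi,\phi)-\ell(\phi)+\sum_i\int_\Omega e^{\mu_i-q_i\phi}
$$
over $g_h+V_h$. It depends smoothly on $\mu$, and it satisfies (2.2) with $\rho_i=e^{\mu_i-q_i\phi[\mu]}$. Define a continuous map $\mathcal A$ by
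$$
\langle\mathcal A(\mu),w\rangle=\sum_i\Big[(\rho_i-\rho_i^{j-1},w_i)+\Delta t_j(D_i\rho_i\nabla\mu_i,\nabla w_i)\Big].
$$
By (2.6) and the inequality $\rho(\log\rho-1)+q\rho g_h\ge-e^{-qg_h}$,
$$
\langle\mathcal A(\mu),\mu\rangle\ge\tfrac12\|\phi-g_h\|_a^2+\Delta t_j\mathcal D-C .
$$
Brouwer's theorem therefore gives, for each integer $n\ge 1$, a solution of
$$
\langle\mathcal A(\mu),w\rangle+n^{-1}(\mu,w)=0\qquad\text{for all } w\in W_h^N.
$$
For these solutions, $\phi$, $\mathcal D$, and $n^{-1}\|\mu\|^2$ are bounded. Testing with constants gives $\int_\Omega\rho_i=M_i+O(n^{-1/2})$. Since the mesh is fixed, $\nabla\phi$ is bounded in $L^\infty$, so
$$
2\nabla\sqrt{\rho_i}=\sqrt{\rho_i}\,\nabla\mu_i-q_i\sqrt{\rho_i}\,\nabla\phi \tag{2.7}
$$
is bounded in $L^2$. By Lemma 2.1, a subsequence converges as $n\to\infty$. Its limit solves (2.2)–(2.3). ∎

The proof applies to any lifting $g_h\in W_h$ of the boundary values. For the discrete harmonic lifting, $\alpha_h=0$, and bounding $\|g_h\|_{L^\infty}$ by a maximum principle recovers the estimate of [1]. For $g_h=I_hg$, the constant $C_1$ also involves the initial energy, but it is uniform on shape-regular families with no angle condition.

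## 3. Convergence

From now on, the meshes are shape-regular, with largest diameter $h$. For $d=1$, this means that adjacent intervals have comparable lengths. The symbol $\lesssim$ hides constants that are independent of the mesh, the time steps, and the choice of discrete solution.

### 3.1. Initial data of finite energy

Let $\rho_{i,h}(t)=\rho_i^j$ for $t\in(t_{j-1},t_j]$, and define $\phi_h$ and $\mu_{i,h}$ in the same way.

**Theorem 3.1.** *Fix $T<\infty$ and let $h,\tau\to0$. Suppose that $\rho_i^0\to\rho_{i,0}$ in $L^1(\Omega)$ and that $\mathcal F^0$ is bounded. Then, along a subsequence, $\rho_{i,h}\to\rho_i$ in $L^1(\Omega\times(0,T))$, and $\phi_h(t)\rightharpoonup\phi(t)\in g+V$ in $H^1(\Omega)$ for every $t$. The limit satisfies*
$$
\sqrt{\rho_i}\in L^2(0,T;H^1_{\rm loc}(\Omega)),\qquad G_i:=2\nabla\sqrt{\rho_i}+q_i\sqrt{\rho_i}\nabla\phi\in L^2(\Omega\times(0,T)).
$$
*For every $t\le T$ and all Lipschitz functions $w$ and $v\in V$,*
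$$
(\rho_i(t)-\rho_{i,0},w)+\int_0^t\big(D_i(\nabla\rho_i+q_i\rho_i\nabla\phi),\nabla w\big)=0,\qquad a(\phi(t),v)=(\zeta(t),v)+\ell(v).
$$
*With $g$ in place of $g_h$ in the free energy of the limit,*
$$
\mathcal F(t)+\sum_i\int_0^t\!\!\int_\Omega D_i|G_i|^2\le\limsup\mathcal F^0 .
$$

Any data with finite entropy and an $H^1$ potential are admissible, since one may take $\rho_i^0=\rho_{i,0}$. Then $\phi^0$ converges in $H^1$ by Céa's lemma, and $\mathcal F^0$ tends to the exact initial free energy.

*Proof.* The species index is omitted where possible. For Lipschitz $w$, the interpolants $I_hw$ are bounded in $W^{1,\infty}$ and satisfy $\|w-I_hw\|_{L^\infty}\lesssim h\|w\|_{W^{1,\infty}}$. Their gradients converge wherever $w$ is differentiable, hence almost everywhere.

Set $s_h=\sqrt{\rho_h}$ and $G_h=s_h\nabla\mu_h$. By Theorem 2.2, $\int_\Omega\rho_h\log\rho_h$ and $\|\phi_h\|_{H^1}$ are bounded uniformly in time, and $G_h$ is bounded in $L^2(\Omega\times(0,T))$.

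*Compactness.* Testing (2.3) with $I_hw$ and using mass conservation gives
$$
|(\rho_h(t')-\rho_h(t),w)|\lesssim\big(h+(|t'-t|+\tau)^{1/2}\big)\|w\|_{W^{1,\infty}} .
$$
The entropy bound makes the densities equi-integrable. The Dunford–Pettis theorem and a diagonal argument therefore give a subsequence with $\rho_h(t)\rightharpoonup\rho(t)$ in $L^1$ for every $t$.

Fix $t$ and $L$. Along any further subsequence with $\|G_h(t)\|\le L$, identity (2.7) bounds $s_h(t)$ in $W^{1,1}(\Omega)$. Rellich's and Vitali's theorems then give $\rho_h(t)\to\rho(t)$ strongly in $L^1$. Hence
$$
\|\rho_h(t)-\rho(t)\|_{L^1}\,\mathbf 1_{\{\|G_h(t)\|\le L\}}\to0\qquad\text{for every } t.
$$
The times at which $\|G_h(t)\|>L$ form a set of measure $O(L^{-2})$. Dominated convergence, followed by $L\to\infty$, gives $\rho_h\to\rho$ in $L^1(\Omega\times(0,T))$. Thus $s_h\to s=\sqrt\rho$ in $L^2(\Omega\times(0,T))$.

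*Passage to the limit.* Testing (2.2) with $I_hv$ shows that each weak limit point of $\phi_h(t)$ solves the Poisson equation with charge $\zeta(t)$. That solution is unique, so $\phi_h(t)\rightharpoonup\phi(t)$.

Extract once more so that $G_h\rightharpoonup G$. Products of strongly and weakly convergent sequences in $L^2$ pass to the limit, so (2.7) gives $2\nabla s=G-qs\nabla\phi$. Also, $s_h\nabla I_hw\to s\nabla w$ in $L^2$. Summing (2.3) therefore yields
$$
(\rho(t)-\rho_0,w)+\int_0^t(DsG,\nabla w)=0 .
$$
The energy inequality follows from (2.4) by weak lower semicontinuity.

*Interior regularity.* Fix a time at which $G_i\in L^2(\Omega)$, and set
$$
P=\sum_i\rho_i,\qquad Q=\sum_iq_i^2\rho_i,\qquad \vartheta=(1+P/n)^{-1},\qquad f=\vartheta\zeta .
$$
The function $f$ is bounded, and it is a smooth Lipschitz function of $(s_1,\dots,s_N)\in W^{1,1}$. The chain rule gives
$$
\nabla f=\sum_i\vartheta s_i\Big(q_i-\frac{\vartheta\zeta}{n}\Big)G_i-\vartheta\Big(Q-\frac{\vartheta\zeta^2}{n}\Big)\nabla\phi\ \in L^2(\Omega).
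$$
Since $\zeta^2\le PQ$, the first sum is bounded by $2\vartheta\sqrt Q\,|G|$, and the coefficient of $-\nabla\phi$ is at least $\vartheta^2Q$. Moreover, $|f|\le\vartheta\sqrt{PQ}$.

For $\chi\in C_c^\infty(\Omega)$, mollification shows that $\chi^2f$ is admissible in the Poisson equation. Because $\zeta f\ge0$, we have $(\epsilon\nabla\phi,\nabla(\chi^2f))\ge0$. The Cauchy–Schwarz inequality then gives
$$
\int_\Omega\chi^2\vartheta^2Q|\nabla\phi|^2\le C_\chi\big(\|G\|^2+\|P\|_{L^1}\big).
$$
Letting $n\to\infty$ shows that $q_is_i\nabla\phi$, and hence $\nabla s_i$, lies in $L^2(0,T;L^2_{\rm loc})$. Consequently $s_iG_i=\nabla\rho_i+q_i\rho_i\nabla\phi$. ∎

### 3.2. A relative energy estimate

Let $\Pi:H^1(\Omega)\to W_h$ be the Scott–Zhang projection [15]. It reproduces $W_h$ and satisfies
$$
\|v-\Pi v\|_{H^1(K)}\lesssim\|\nabla v\|_{L^2(\hat K)},
$$
where $\hat K$ is the union of the elements that touch $K$. Define the truncation
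$$
\beta(x)=\begin{cases}e^x-1,&x\le0,\\ x,&x\ge0,\end{cases}\qquad\text{so that}\qquad\beta'(x)=\min(e^x,1).
$$
The next lemma shows that the projection error of $\beta(\theta)$ is quadratic. It requires no bound on $\theta$ and contains no negative power of $h$.

**Lemma 3.2.** *For all $\theta\in W_h$,*
$$
\|\Pi\beta(\theta)-\beta(\theta)\|_{W^{1,1}(\Omega)}\lesssim\|\min(1,|\theta|)\|\;\|\nabla\beta(\theta)\| .
$$

*Proof.* Let $y=\Pi\beta(\theta)-\beta(\theta)$ and $b_K=\min(1,\|\theta\|_{L^\infty(\hat K)})$. We claim that
$$
\|y\|_{H^1(K)}\lesssim b_K\|\nabla\beta(\theta)\|_{L^2(\hat K)} .
$$
If $b_K=1$, this is the Scott–Zhang estimate. If $b_K<1$, write $y=(\Pi-I)(\beta(\theta)-\theta)$. On $\hat K$ we have $\beta'(\theta)\ge e^{-1}$, so
$$
|\nabla(\beta(\theta)-\theta)|=(1-\beta'(\theta))|\nabla\theta|\le e\,b_K|\nabla\beta(\theta)|,
$$
and the claim follows.

Choose an element $K'\subset\hat K$ on which $|\theta|$ attains its maximum over $\hat K$. By the inverse inequality for polynomials, $|\theta|$ is at least half of this maximum on a fixed fraction of $K'$. Since $|K'|$ and $|K|$ are comparable,
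$$
b_K|K|^{1/2}\lesssim\|\min(1,|\theta|)\|_{L^2(\hat K)} .
$$
Now sum $\|y\|_{W^{1,1}(K)}\lesssim|K|^{1/2}\|y\|_{H^1(K)}$ over the elements and apply the Cauchy–Schwarz inequality. ∎

Consider a comparison sequence $\tilde\eta_i^j\in W_h$, $\tilde\phi^j\in g_h+V_h$, $j\ge0$, with associated $\tilde\rho_i^j$, $\tilde\mu_i^j$, and $\tilde\zeta^j$. Its residuals are
$$
R_0^j(v)=a(\tilde\phi^j,v)-(\tilde\zeta^j,v)-\ell(v),\qquad
R_i^j(w)=(d_t\tilde\rho_i^j,w)+(D_i\tilde\rho_i^j\nabla\tilde\mu_i^j,\nabla w).
$$
Let $\|\cdot\|_*$ denote the norm dual to $H^1$ on $V_h$ or $W_h$, as appropriate, and set
$$
\mathcal R_j=\|d_tR_0^j\|_*+\sum_{i=1}^N\|R_i^j\|_*,\qquad
\Lambda_j=\max_i\big(\|\nabla\tilde\mu_i^j\|_{L^\infty}+\|d_t\tilde\rho_i^j\|_{L^\infty}\big).
$$
The relative energy and the relative dissipation are
$$
Y=\sum_iH(\rho_i|\tilde\rho_i)+\tfrac12\|\phi-\tilde\phi\|_a^2,\qquad
\mathcal J=\sum_i\int_\Omega D_i\rho_i|\nabla(\mu_i-\tilde\mu_i)|^2 .
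$$

**Theorem 3.3.** *Suppose that $\|\tilde\eta_i^j\|_{L^\infty}\le B$ and $\Lambda_j\le B$ for all $i,j$. Then every solution of (2.2)–(2.3) satisfies*
$$
d_tY^j+\tfrac12\mathcal J^j\le C\big(\Lambda_jY^j+\mathcal R_j^2+\mathcal R_j\sqrt{Y^j}\big). \tag{3.1}
$$
*If $\tau\le\tau_0$, then*
$$
Y^n+\sum_{j\le n}\Delta t_j\mathcal J^j\le Ce^{C\sum_{j\le n}\Delta t_j\Lambda_j}\Big[Y^0+\sum_{j\le n}\Delta t_j\mathcal R_j^2+\Big(\sum_{j\le n}\Delta t_j\mathcal R_j\Big)^2\Big]. \tag{3.2}
$$
*The constants $C$ and $\tau_0>0$ depend only on $B$, $k$, the shape regularity, the domain with its boundary partition, and the coefficients.*

*Proof.* Omit the indices $i$ and $j$, and write
$$
\theta=\eta-\tilde\eta,\qquad \xi=\phi-\tilde\phi\in V_h,\qquad w=\mu-\tilde\mu=\theta+q\xi,\qquad \sigma=|e^{\theta/2}-1| .
$$
Since $(\sqrt x-1)^2\le x\log x-x+1$, we have $\|\sigma\|^2\lesssim Y$. Abbreviating $\beta=\beta(\theta)$ and $\beta'=\beta'(\theta)$, elementary calculus gives
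$$
0\le e^\theta-\beta'\le2\sigma e^{\theta/2},\qquad 0\le1-\beta'\le2\sigma,\qquad 0\le e^\theta-1-\beta\le2\sigma^2,
$$
$$
|\beta|+\min(1,|\theta|)\lesssim\sigma. \tag{3.3}
$$
Because $\nabla\beta=\beta'(\nabla w-q\nabla\xi)$ and $(\beta')^2\le\min(e^\theta,1)$,
$$
\|\beta\|_{H^1}\lesssim\sqrt{\mathcal J}+\sqrt Y. \tag{3.4}
$$

The integrand of $H$ is jointly convex, with partial derivatives $\theta$ and $1-e^\theta$ at $(\rho,\tilde\rho)$. Hence
$$
d_tH(\rho|\tilde\rho)\le(d_t\rho,\theta)-(d_t\tilde\rho,e^\theta-1).
$$
The Poisson equations give
$$
\tfrac12d_t\|\xi\|_a^2\le a(d_t\xi,\xi)=\sum_iq(d_t\rho-d_t\tilde\rho,\xi)-d_tR_0(\xi).
$$
Adding these inequalities yields
$$
d_tY\le\sum_i\big[(d_t\rho,w)-(d_t\tilde\rho,e^\theta-1+q\xi)\big]-d_tR_0(\xi). \tag{3.5}
$$

Test (2.3) with $w$, and test the comparison equation with
$$
z=q\xi+\Pi\beta\in W_h .
$$
With $y=\Pi\beta-\beta$, inequality (3.5) becomes
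$$
d_tY+\mathcal J\le\sum_i\Big[(D\tilde\rho\nabla\tilde\mu,\nabla z-e^\theta\nabla w)-(d_t\tilde\rho,e^\theta-1-\beta-y)-R(z)\Big]-d_tR_0(\xi). \tag{3.6}
$$
The choice of $z$ cancels all terms of first order in the first product:
$$
\nabla z-e^\theta\nabla w=-(e^\theta-\beta')\nabla w+(1-\beta')q\nabla\xi+\nabla y .
$$
By (3.3), (3.4), and Lemma 3.2,
$$
\|\nabla z-e^\theta\nabla w\|_{L^1}+\|e^\theta-1-\beta-y\|_{L^1}\lesssim\sqrt Y\big(\sqrt{\mathcal J}+\sqrt Y\big),
$$
and $\|z\|_{H^1}\lesssim\sqrt{\mathcal J}+\sqrt Y$. The right side of (3.6) is therefore at most
$$
C\big(\Lambda\sqrt Y+\mathcal R\big)\big(\sqrt{\mathcal J}+\sqrt Y\big).
$$
Young's inequality and $\Lambda\le B$ give (3.1).

Finally, choose $\tau_0$ so that $CB\tau_0\le\frac12$. Bound $\sqrt{Y^j}$ in the last term of (3.1) by its maximum over $j\le n$, and apply the discrete Grönwall inequality. Absorbing that maximum by Young's inequality gives (3.2). ∎

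### 3.3. Optimal error estimates

Let $(r_i,\psi)$ be a solution of (2.1) on $[0,T)$, where $T\le\infty$. Set $\lambda_i=\log r_i$ and $m_i=\lambda_i+q_i\psi$, and let $\bar m_i$ be the spatial mean of $m_i$. For continuous $v$, define
$$
\|v\|_X=\max_K\|v\|_{W^{k+1,\infty}(K)}.
$$
This norm allows the derivatives to jump across material interfaces that are resolved by the mesh. Assume, uniformly over the meshes, that
$$
\begin{gathered}
\|\lambda_i\|_X+\|\psi\|_X\le B,\qquad \|\rho_i^0-r_i(0)\|\le Bh^{k+1},\\
\|m_i-\bar m_i\|_X+\|\partial_t\lambda_i\|_X+\|\partial_t\psi\|_X+\|\partial_t^2\lambda_i\|_{L^\infty}\le\omega(t),
\end{gathered}\tag{3.7}
$$
where $\omega$ is nonincreasing and $\omega(0)+\int_0^T\omega\le B$.

For finite $T$, one may take $\omega$ constant. All the quantities bounded by $\omega$ vanish at equilibrium. Thus $T=\infty$ is allowed when the solution relaxes at an integrable rate in these norms.

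Estimates in $L^2$ use the standard duality hypotheses:

**(E)** The meshes are quasi-uniform, $D_i$ is Lipschitz, and $g_h=g$ on $\Gamma_D$. The variational problems for $a$ on $V$, and for
$$
b_t(u,v)=(D_ir_i(t)\nabla u,\nabla v)+(u,v)
$$
on $H^1(\Omega)$, map $L^2$ data boundedly into $H^2(\Omega)$, uniformly in $t$.

**Theorem 3.4.** *Assume (3.7). For all $h$ and $\tau$, every solution of (2.2)–(2.3) satisfies the following estimates for all $t_n<T$.*

*(i) On shape-regular meshes,*
$$
\big\|\sqrt{\rho_i^n}-\sqrt{r_i(t_n)}\big\|+\|\phi^n-\psi(t_n)\|_{H^1}+\Big(\sum_{j\le n}\Delta t_j\int_\Omega\rho_i^j\big|\nabla(\mu_i^j-m_i(t_j))\big|^2\Big)^{1/2}\le C(h^k+\tau).
$$

*(ii) If (E) also holds, then*
$$
\big\|\sqrt{\rho_i^n}-\sqrt{r_i(t_n)}\big\|+\|\rho_i^n-r_i(t_n)\|_{L^1}+\|\phi^n-\psi(t_n)\|\le C(h^{k+1}+\tau).
$$

*The constant $C$ depends on $T$ only through $B$.*

*Proof.* Let $\omega_j$ be the mean of $\omega$ over $(t_{j-1},t_j)$. Then $\omega(t_j)\le\omega_j\le B$ and $\sum_j\Delta t_j\omega_j\le B$. By Theorem 2.2, the left sides of both estimates are bounded by a constant. We may therefore assume that $\tau\le\tau_0$.

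*(i)* Take $\tilde\eta=I_h\lambda$ and $\tilde\phi=I_h\psi$, so that $\nabla\tilde\mu=\nabla I_hm$. Then $\|\tilde\eta\|_{L^\infty}\lesssim1$ and $\Lambda_j\lesssim\omega_j$. Subtracting the exact equations gives
$$
R_i(w)=(d_t\tilde\rho-\partial_tr,w)+\big(D(\tilde\rho\nabla\tilde\mu-r\nabla m),\nabla w\big),
$$
$$
R_0(v)=a(\tilde\phi-\psi,v)-\sum_iq(\tilde\rho-r,v).
$$
Interpolation estimates and Taylor's formula give
$$
\|d_t(\tilde\rho-r)\|\lesssim h^{k+1}\omega_j,\qquad \|d_tr-\partial_tr\|\lesssim\tau\omega_j,
$$
$$
\|\tilde\rho\nabla\tilde\mu-r\nabla m\|+\|d_t(\tilde\phi-\psi)\|_{H^1}\lesssim h^k\omega_j .
$$
Thus $\mathcal R_j\lesssim(h^k+\tau)\omega_j$ and $\|R_0^j\|_*\lesssim h^k$.

The inequality $H(\rho|\tilde\rho)\le\int_\Omega(\rho-\tilde\rho)^2/\tilde\rho$ and the Poisson equation give
$$
Y^0\lesssim\sum_i\|\rho_i^0-\tilde\rho_i^0\|^2+\|R_0^0\|_*^2\lesssim h^{2k}. \tag{3.8}
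$$
By (3.2), $Y^n+\sum_{j\le n}\Delta t_j\mathcal J^j\lesssim(h^k+\tau)^2$. We also have $\|\sqrt\rho-\sqrt{\tilde\rho}\|^2\le Y$ and
$$
\int_\Omega\rho|\nabla(I_hm-m)|^2\le M_i\|\nabla(I_hm-m)\|_{L^\infty}^2\lesssim h^{2k}\omega_j^2 .
$$
The triangle inequality proves (i).

*(ii)* We use elliptic projections, as in Wheeler [16]. Define $\tilde\phi\in g_h+V_h$ and $m_h\in W_h$ by
$$
a(\tilde\phi-\psi,v)=0\quad(v\in V_h),\qquad b_t(m_h-m,w)=0\quad(w\in W_h).
$$
Set $\tilde\eta=m_h-q\tilde\phi$ and $p=m_h-m$. Céa's lemma and duality give
$$
\|\tilde\phi-\psi\|\lesssim h^{k+1},\qquad \|\partial_t(\tilde\phi-\psi)\|+\|p\|+h\|\nabla p\|\lesssim h^{k+1}\omega .
$$
Differentiation gives $b_t(\partial_tp,w)=-(D\partial_tr\nabla p,\nabla w)$ for $w\in W_h$. Hence $\|\partial_tp\|_{H^1}\lesssim h^k\omega$.

Let $\chi$ solve $b_t(\cdot,\chi)=(\partial_tp,\cdot)$ on $H^1(\Omega)$. Since $\partial_n\chi=0$, integration by parts gives
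$$
\|\partial_tp\|^2=b_t(\partial_tp,\chi-I_h\chi)+\big(D\partial_tr\nabla p,\nabla(\chi-I_h\chi)\big)+\big(p,\nabla\cdot(D\partial_tr\nabla\chi)\big).
$$
The right side is $\lesssim h^{k+1}\omega\|\partial_tp\|$. Consequently,
$$
\|\tilde\eta-\lambda\|\lesssim h^{k+1},\qquad \|\partial_t(\tilde\eta-\lambda)\|\lesssim h^{k+1}\omega .
$$
Comparison with $I_h\lambda$ and the inverse inequality give $\|\tilde\eta\|_{L^\infty}\lesssim1$ and $\|\partial_t\tilde\eta\|_{L^\infty}\lesssim\omega$.

It remains to bound $\nabla m_h$ pointwise. We use a weighted estimate in the spirit of Nitsche and Schatz [17]. Let $n_h=m_h-I_hm$. Fix a point $x_0$ in an element $K_0$, and put $\varpi(x)=\exp(-|x-x_0|/\sqrt h)$. Let $\varpi_K$ be its value at the barycenter of $K$. Since $|\varpi-\varpi_K|\lesssim\sqrt h\,\varpi_K$ on $K$,
$$
\|\nabla I_h(\varpi n_h)-\varpi_K\nabla n_h\|_{L^2(K)}\lesssim h^{-1/2}\varpi_K\|n_h\|_{L^2(K)} .
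$$
Test $b_t(n_h,w)=b_t(m-I_hm,w)$ with $w=I_h(\varpi n_h)$. Young's inequality and $\sum_K\varpi_K|K|\lesssim h^{d/2}$ give
$$
\begin{aligned}
\sum_K\varpi_K\|\nabla n_h\|_{L^2(K)}^2&\lesssim h^{-1}\|n_h\|^2+\sum_K\varpi_K\|m-I_hm\|_{H^1(K)}^2\\
&\lesssim\big(h^{2k+1}+h^{2k+d/2}\big)\omega^2\lesssim h^d\omega^2 .
\end{aligned}
$$
The inverse inequality on $K_0$ yields $\|\nabla n_h\|_{L^\infty(K_0)}\lesssim\omega$. Since $K_0$ is arbitrary, $\|\nabla m_h\|_{L^\infty}\lesssim\omega$, and so $\Lambda_j\lesssim\omega_j$.

The residuals are now
$$
R_i(w)=(d_t\tilde\rho-\partial_tr,w)+\big(D(\tilde\rho-r)\nabla m_h,\nabla w\big)-(p,w),\qquad R_0(v)=-\sum_iq(\tilde\rho-r,v).
$$
Hence $\mathcal R_j\lesssim(h^{k+1}+\tau)\omega_j$, and the first inequality in (3.8) gives $Y^0\lesssim h^{2k+2}$. Apply (3.2) and the triangle inequality. The $L^1$ bound follows from $\|\rho-r\|_{L^1}\le\|\sqrt\rho-\sqrt r\|\,\|\sqrt\rho+\sqrt r\|$. ∎

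**Remark 3.5.** In [1], $k=1$ and the Robin terms are lumped. Theorems 2.2 and 3.3 remain valid for the lumped forms, since their proofs use only symmetry, positivity, and norm equivalence.

Suppose that $\kappa$ and $S_R$ are Lipschitz. For Lipschitz $f$ and $v\in W_h$, subtracting a constant from $f$ on each facet gives
$$
\Big|\int_{\Gamma_R}\big(I_h(fv)-fv\big)\Big|\lesssim h\|f\|_{W^{1,\infty}}\|v\|_{L^1(\Gamma_R)} .
$$
Lumping thus adds $O(h)$ to $\|R_0^j\|_*$ and $O(h\omega_j)$ to $\mathcal R_j$, and its error vanishes in the limit of Theorem 3.1. The inequality $I_h(v^2)\ge v^2$ preserves lower semicontinuity of the energy. Hence Theorems 3.1 and 3.4(i) also hold for the lumped scheme.

## 4. Electrokinetics

Let $d=2$ or $3$. For a fluid of unit density and viscosity $\nu>0$, the electrokinetic system consists of the Poisson equation and
$$
\partial_t\rho_i=\nabla\cdot(D_i\rho_i\nabla\mu_i-\rho_iu),\qquad
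\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u-\zeta\nabla\phi,\qquad\nabla\cdot u=0,
$$
with $u=0$ on $\partial\Omega$.

### 4.1. The discrete formulation

Following [1, 18], let $Z_h$ consist of the divergence-free Brezzi–Douglas–Marini fields of degree $k$ with zero normal trace. The pressure is thereby eliminated. Let $[\cdot]$ and $\{\cdot\}$ denote jumps and averages across a facet $F$ with unit normal $n$, both being traces on the boundary. Set
$$
\|s\|_{DG}^2=\|\nabla_hs\|^2+\sum_Fh_F^{-1}\|[s]\|_{L^2(F)}^2 .
$$
Let $A_h$ be the symmetric interior penalty form of the viscous term, and let
$$
c_h(z;u,s)=((z\cdot\nabla_h)u,s)+\sum_{F\not\subset\partial\Omega}\int_F\Big(\tfrac12|z\cdot n|\,[u]\cdot[s]-(z\cdot n)[u]\cdot\{s\}\Big)
$$
be the upwind convection form.

We use the following standard facts [18, 19, 20]. For a sufficiently large penalty, $A_h$ is consistent, and for $z,s\in Z_h$,
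$$
A_h(s,s)\ge\gamma\|s\|_{DG}^2,\qquad c_h(z;s,s)\ge0,\qquad \|s\|_{L^6}\lesssim\|s\|_{DG}. \tag{4.1}
$$
For $d=2$, nodal averaging produces a continuous field $s_c$ with $\|s_c\|_{H^1}+\|s-s_c\|_{L^\infty}\lesssim\|s\|_{DG}$. Trudinger's inequality [21] then gives
$$
\int_\Omega\exp\Big(\frac{|s|}{C\|s\|_{DG}}\Big)\le C\qquad(d=2). \tag{4.2}
$$

The scheme consists of (2.2) and, for all $w\in W_h$ and $s\in Z_h$,
$$
(d_t\rho_i^j,w)+\big(\rho_i^j(D_i\nabla\mu_i^j-u^j),\nabla w\big)=0, \tag{4.3}
$$
$$
(d_tu^j,s)+c_h(u^j;u^j,s)+A_h(u^j,s)+\sum_i(\rho_i^j\nabla\mu_i^j,s)=0, \tag{4.4}
$$
where $u^j\in Z_h$. The last sum equals $(\zeta^j\nabla\phi^j,s)$, because $Z_h$ is orthogonal to gradients.

### 4.2. The discrete electrokinetic system

**Theorem 4.1.** *For all time steps, the system (2.2), (4.3), (4.4) has a solution. Every solution conserves the masses and satisfies*
$$
\mathcal F^n+\tfrac12\|u^n\|^2+\sum_{j\le n}\Delta t_j\big(\mathcal D^j+\gamma\|u^j\|_{DG}^2\big)\le\mathcal F^0+\tfrac12\|u^0\|^2 .
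$$
*In particular, (2.5) holds with the kinetic energy added to $\mathcal E$ and $\mathcal F$, and $\gamma\|u\|_{DG}^2$ added to $\mathcal D$.*

*Proof.* Test with $w=\mu_i^j$ and $s=u^j$. The coupling terms cancel, and (2.6) and (4.1) give the estimate. The choice $w=1$ gives mass conservation.

For existence, extend $\mathcal A$ to $W_h^N\times Z_h$ as $\Delta t_j$ times the left sides of (4.3)–(4.4), with $\phi=\phi[\mu]$. The same cancellation gives
$$
\langle\mathcal A(\mu,u),(\mu,u)\rangle\ge\tfrac12\|\phi-g_h\|_a^2+\tfrac12\|u\|^2+\Delta t_j\mathcal D-C .
$$
The regularization and compactness argument of Theorem 2.2 now applies unchanged. ∎

This proof uses only the first two inequalities in (4.1). It therefore also covers the slip conditions of [1], and it needs no angle condition.

Now let $(r_i,\psi,U)$ be an exact solution, with pressure in $H^1(\Omega)$. Assume (3.7) and
$$
\|U\|_{W^{k+1,\infty}}+\|\partial_tU\|_{W^{k+1,\infty}}+\|\partial_t^2U\|_{L^\infty}\le\omega(t).
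$$
Let $u^0$ be the canonical interpolant of $U(0)$. Set $\Theta=h^k+\tau$, and let $h_{\min}$ be the smallest element diameter.

**Theorem 4.2.** *The estimate of Theorem 3.4(i), together with*
$$
\|u^n-U(t_n)\|^2+\sum_{j\le n}\Delta t_j\|u^j-U(t_j)\|_{DG}^2\le C\Theta^2,
$$
*holds in each of the following cases.*

*(i) For $d=2$, it holds for every discrete solution and all $h,\tau$.*

*(ii) For $d=3$, it holds for every discrete solution if $\tau+h^{2k}\le c\,h_{\min}$, with $c$ sufficiently small.*

*(iii) For $d=3$, it holds for at least one discrete solution whenever $h+\tau$ is sufficiently small, with no relation between $h$ and $\tau$. Here the meshes are assumed quasi-uniform, $\Delta t_j\ge c_0\tau$ for a fixed $c_0>0$, and the problem for $a$ is assumed $H^2$-regular.*

*Proof.* Theorem 4.1 bounds all the errors by a constant, so we may assume that $\tau$ is small. Take the comparison sequence of Theorem 3.4(i), and let $\tilde u\in Z_h$ be the canonical interpolant of $U$. On each element,
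$$
|U-\tilde u|+h_K|\nabla(U-\tilde u)|\lesssim h_K^{k+1}\omega,
$$
and the same bound holds for the time derivatives.

Consistency of $A_h$ and $c_h$, the trace inequality, and the previous residual estimates then show that the residuals in (4.3) and (4.4) are $O(\Theta\omega_j)$. They are measured in the norms dual to $H^1$ and $\|\cdot\|_{DG}$, respectively.

Put $\delta u=u-\tilde u$ and $\hat Y=Y+\frac12\|\delta u\|^2$. Theorem 4.1 gives $\hat Y\lesssim1$. Repeat the derivation of (3.6) with $D\nabla\tilde\mu-\tilde u$ in place of $D\nabla\tilde\mu$. The only additional term on its right side is $\sum_i(\rho\,\delta u,\nabla w)$.

Next, test the momentum error equation with $\delta u$. The force contributes
$$
-\sum_i\Big[(\rho\nabla w,\delta u)+\big((\rho-\tilde\rho)\nabla\tilde\mu,\delta u\big)\Big],
$$
and its first part cancels the additional term. For the convection, use (4.1), the trace inequality, and $|\nabla_h\tilde u|+h_F^{-1}|[\tilde u]|\lesssim\omega_j$ to obtain
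$$
c_h(u;u,\delta u)-c_h(\tilde u;\tilde u,\delta u)\ge c_h(u;\tilde u,\delta u)-c_h(\tilde u;\tilde u,\delta u)\ge-C\omega_j\|\delta u\|^2 .
$$
Altogether,
$$
d_t\hat Y+\tfrac12\big(\mathcal J+\gamma\|\delta u\|_{DG}^2\big)\le C\omega_j\big(\hat Y+\Theta^2+\Theta\hat Y^{1/2}+\mathcal T\big), \tag{4.5}
$$
where $\mathcal T=\sum_i\int_\Omega|\rho_i-\tilde\rho_i|\,|\delta u|$.

Suppose that, at every level up to $n$, the last term obeys
$$
C\omega_j\mathcal T\le\tfrac14\big(\mathcal J+\gamma\|\delta u\|_{DG}^2\big)+C'\omega_j\hat Y . \tag{4.6}
$$
The Grönwall argument of Theorem 3.3 then gives
$$
\hat Y^n+\sum_{j\le n}\Delta t_j\big(\mathcal J^j+\|\delta u^j\|_{DG}^2\big)\le C_2\Theta^2, \tag{4.7}
$$
and the theorem follows by the triangle inequality. It remains to verify (4.6) in each case.

*(i)* Let $f=|\delta u|/(C\|\delta u\|_{DG})$, with $C$ as in (4.2). For $0<\alpha\le1$, Fenchel's inequality gives
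$$
\alpha\int_\Omega|\rho-\tilde\rho|f\le H(\rho|\tilde\rho)+\int_\Omega\tilde\rho\,(e^{\alpha f}-1-\alpha f)\le Y+C\alpha^2 .
$$
Choosing $\alpha=\min(1,\sqrt Y)$ and using $Y\lesssim1$ yields $\mathcal T\lesssim\sqrt Y\|\delta u\|_{DG}$. This implies (4.6).

*(ii)* We have $|\rho-\tilde\rho|\lesssim\sigma+\sigma^2$, and the inverse inequality gives $\|\delta u\|_{L^\infty}\lesssim h_{\min}^{-1/2}\|\delta u\|_{DG}$. Hence
$$
\mathcal T\lesssim\big(\sqrt Y+h_{\min}^{-1/2}Y\big)\|\delta u\|_{DG},
$$
so (4.6) holds whenever $Y\le h_{\min}$.

Suppose that (4.7) holds through level $n-1$. By (4.5) and $Y^n\lesssim1$,
$$
\hat Y^n\le(C_2+C)\Theta^2+C\tau h_{\min}^{-1}\hat Y^n .
$$
For small $c$, this gives $\hat Y^n\le2(C_2+C)\Theta^2\le h_{\min}$. Thus (4.6) holds at level $n$, and the induction closes.

*(iii)* Consider any state $(\mu,u)$ at level $n$, with $\phi=\phi[\mu]$, such that $\|\xi\|_{L^\infty}\le1$ and $\hat Y\le1$. Then $\|\nabla e^{w/2}\|^2\lesssim\mathcal J$. Also,
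$$
\sigma\lesssim|e^{w/2}-1|+|\xi|,\qquad |e^{w/2}-1|\lesssim\sigma+|\xi| .
$$
Sobolev's inequality gives $\|\sigma\|_{L^6}^2\lesssim\mathcal J+Y$. By interpolation,
$$
\mathcal T\lesssim\sum_i\big(\|\sigma_i\|+\|\sigma_i\|_{L^{12/5}}^2\big)\|\delta u\|_{DG}\lesssim\big(\sqrt Y+Y^{3/4}(\mathcal J+Y)^{1/4}\big)\|\delta u\|_{DG},
$$
which implies (4.6).

Moreover, $H^2$ regularity and the inverse inequality bound the maximum norm of a Galerkin solution by the $L^2$ norm of its data. Applied to the equation for $\xi$, this gives
$$
\|\xi\|_{L^\infty}\lesssim\|\zeta-\tilde\zeta\|+h^{-1/2}\|R_0\|_*\lesssim\sqrt Y+\mathcal J+h^{1/2}. \tag{4.8}
$$

Assume that a solution satisfying (4.6) has been constructed through level $n-1$. For a large fixed $L$, define the open set
$$
O=\big\{(\mu,u):\ \hat Y+\Delta t_n\mathcal J<L\Theta^2,\ \ \|\xi\|_{L^\infty}<1\big\}.
$$
For small $\Theta$, the masses are bounded below on $O$, and (2.7) and Lemma 2.1 show that $O$ is bounded.

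The set $O$ contains $x_0=(\tilde\mu,\tilde u)$. Indeed, at that point $w=0$, so
$$
\|\xi\|_a^2+\sum_i(\rho-\tilde\rho,\theta)=-R_0(\xi).
$$
Since $(\rho-\tilde\rho,\theta)\ge H(\rho|\tilde\rho)$, it follows that $Y\lesssim h^{2k}$ and $\|\xi\|_{L^\infty}\lesssim h^{1/2}$.

On $\overline O$ we have $\|\xi\|_{L^\infty}\le\frac12$ once $h+\tau$ is small. If $\tau\le h$, this follows from $\|\xi\|_{L^\infty}\lesssim h^{-1/2}\sqrt Y$. If $\tau>h$, it follows from (4.8) and $\mathcal J\lesssim L\tau$. Therefore $\hat Y+\Delta t_n\mathcal J=L\Theta^2$ on $\partial O$.

The derivation of (4.5) used (4.3)–(4.4) only with the test functions $(w,\delta u)=x-x_0$, where $x=(\mu,u)$. For $x\in\partial O$, the same computation and (4.6) thus give
$$
\langle\mathcal A(x),x-x_0\rangle\ge(1-C\tau)\hat Y+\tfrac14\Delta t_n\mathcal J-\hat Y^{n-1}-C\Theta^2\ge\big(\tfrac14L-C_2-C\big)\Theta^2 .
$$
This is positive for large $L$, because $C$ and $C_2$ do not depend on $L$. The linear homotopy from $\mathcal A$ to $x-x_0$ then has no zero on $\partial O$, so $\mathcal A$ has degree one on $O$. Its zero is a solution at level $n$ that satisfies (4.6), which completes the induction. ∎

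## 5. Concluding remarks

For the PNP system, the log-density method is solvable and energetically stable without the mesh assumptions of [1]. It converges along subsequences for data of finite energy, and it attains the optimal orders for smooth solutions with no restriction on the time step. The method needs no added stabilization for these results. As in [1], the volume integrals and the nonlinear systems are taken to be evaluated and solved exactly.

Three questions remain open here.

1. Uniqueness of the discrete solution is not proved, although Theorem 3.4 applies to all discrete solutions.
2. Convergence for data of finite energy is not established for the electrokinetic system.
3. For three-dimensional electrokinetics, an estimate valid for every discrete solution is proved only under the condition in Theorem 4.2(ii). The obstacle is the term $\mathcal T$ in (4.5), which calls for more integrability of the discrete densities than the entropy provides.
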